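\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\bfX}{\mathbf{X}_n}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calE}{\mathcal{E}}
\DeclareMathOperator{\pa}{pa}
\DeclareMathOperator{\fa}{fa}
\DeclareMathOperator{\de}{de}
\DeclareMathOperator{\an}{an}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Bayesian inference for high-dimensional non-decomposable graphs using decomposable models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study $G$-Wishart posteriors supported on decomposable graphs when the true graph need not be decomposable and the number of variables $p$ may far exceed the sample size $n$. In low dimensions such posteriors concentrate on minimal triangulations of the truth. We show that this fails for the usual graph priors once $p$ exceeds a constant multiple of $n$, even if the true graph has only one cycle. We then give a prior, which favors balanced elimination trees, under which the restriction to decomposable graphs loses no true edge. If the true graph has treewidth at most $k$ and its nonzero partial correlations are at least $\theta_0$ in absolute value, the posterior concentrates on sparse triangulations of it as soon as $n\gtrsim \theta_0^{-2}k^4\log^7(n\vee p)$. No condition is placed on the number of edges or on the eigenvalues, and faithfulness is not assumed. For bounded $k$ and maximum degree $d$, the standardized precision matrix contracts at the rates $d/\sqrt n$ in the matrix $\ell_1$-norm and $\sqrt{d/n}$ in the spectral norm, up to logarithmic factors. These rates are optimal up to such factors, and thresholding a posterior draw recovers the true graph exactly.
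\end{abstract}

\section{Introduction}\label{sec:intro}

Suppose that the data follow the model
\begin{equation}\label{model}
X_1,\ldots,X_n\mid\Omega\ \overset{iid}{\sim}\ N_p(0,\Omega^{-1}).
\end{equation}
The nonzero entries of $\Omega$ define the conditional independence graph, and both the graph and $\Omega$ are to be learned. The standard Bayesian procedure draws a graph $G$ from a prior and then draws $\Omega$ from a $G$-Wishart distribution \citep{dawid1993,roverato2002}. The marginal likelihood has a simple closed form when $G$ is decomposable, so the prior is very often restricted to decomposable graphs. There is rarely a reason to believe that the true graph $G_0$ is decomposable, and it is therefore important to know what the restriction costs.

For fixed $p$, \citet{fitch2014} found that it costs little: the posterior settles on minimal triangulations of $G_0$, which are correct models with some superfluous edges. \citet{niu2021} proved this when $p=O(n^\alpha)$ with $\alpha<1/3$. For $p\gg n$, \citet{lee2020} established selection consistency and a posterior convergence rate in the matrix $\ell_1$-norm. They require $G_0$ to be decomposable and to have $O(\{n/\log(n\vee p)\}^{1/3})$ edges, so that nearly all vertices are isolated. They asked whether concentration on minimal triangulations extends to high dimensions, and whether decomposability can be relaxed while keeping an $\ell_1$-norm rate. The convergence results of \citet{xiang2015}, \citet{liu2019} and \citet{sarkar2023} for $G$-Wishart priors also assume a decomposable truth. \citet{banerjee2015} allow general graphs under a different prior, but need $p=o(n)$.

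Outside the Bayesian framework, decomposability is no obstacle. Separate regressions for each vertex recover any graph of maximum degree $d$ from $O(\theta_0^{-2}d\log p)$ observations, where $\theta_0$ is the smallest nonzero absolute partial correlation \citep{misra2020}. The difficulty for a decomposable posterior is that its vertices cannot be treated separately. One edge that closes a long cycle forces a long list of chords, while the evidence for that edge is only of order $n$ on the logarithmic scale.

In this paper, we show that this difficulty is real and that a different graph prior overcomes it. Consider any prior that depends on a graph only through its numbers of edges, triangles and larger complete sets, together with the $G$-Wishart $g$-prior. If $p\ge 500n$, the posterior cannot concentrate on minimal triangulations both for a path and for a path with one more edge (Theorem \ref{thm:fail}). With a strong edge penalty it deletes a true edge, and is then inconsistent even entrywise. Thus the first question of \citet{lee2020} has a negative answer once connected graphs are allowed.

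Our main result (Theorem \ref{thm:main}) concerns a prior that also penalizes unbalanced elimination trees. Its posterior keeps the usual closed form, and it concentrates on sparse triangulations of $G_0$ whenever $n\theta_0^2$ exceeds a polynomial in $\log(n\vee p)$ and the treewidth bound. Some bound on treewidth is unavoidable, because every triangulation of a graph of treewidth $k$ has a clique with more than $k$ vertices. We deduce nearly optimal convergence rates (Theorem \ref{thm:rate}) and exact recovery of $G_0$ (Theorem \ref{thm:recover}). For a cycle with fixed partial correlations, for example, $p$ may be as large as $\exp(cn^{1/7})$. We know of no earlier consistency result for a $G$-Wishart posterior with a non-decomposable truth and $p>n$.

The main idea comes from data structures. Our penalty is the potential that \citet{sleator1985} used to analyze splay trees. \citet{korhonen2023} and \citet{korhonen2025} use potentials to pay for rebalancing a tree decomposition after edges are inserted, at a cost exponential in the treewidth. We prove an inequality of this kind whose cost is polynomial in the treewidth and which holds from every starting point in the support of the prior (Lemma \ref{lem:repair}). The decrease in potential then pays for the statistical noise created by changing the graph.

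Section \ref{sec:prel} defines the prior and gives the posterior. Section \ref{sec:main} states the results, and Section \ref{sec:disc} discusses their limits. The proofs are in the Appendix.

\section{Preliminaries}\label{sec:prel}

\subsection{Notation}

Let $V=\{1,\ldots,p\}$ with $p\ge2$, and put
\[
L=1+\lceil\log_2(n\vee p)\rceil .
\]
Then $p\le e^L$, $\log(n+1)\le L$ and $1+\log_2p\le L$. For a matrix $A$, we write $A_C$ for the principal submatrix on $C$. The spectral norm, Frobenius norm, largest absolute column sum and largest absolute entry are $\|A\|$, $\|A\|_F$, $\|A\|_1$ and $\|A\|_{\max}$. The relation $A\preceq B$ means that $B-A$ is positive semidefinite. The symbols $\lesssim$ and $\asymp$ hide only universal constants. The $n\times p$ data matrix is $\bfX$, and $\widehat\Sigma=n^{-1}\bfX^T\bfX$. The number of edges of a graph $G$ is $|G|$.

\subsection{Decomposable graphs and triangulations}\label{subsec:graphs}

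A graph is \emph{decomposable} if it has no chordless cycle of length four or more. A \emph{triangulation} of $H$ is a decomposable graph on the same vertices that contains $H$. It is \emph{minimal} if it contains no other triangulation of $H$. The \emph{treewidth} of $H$ is the least $k$ such that some triangulation has no clique with more than $k+1$ vertices. Cycles and series-parallel graphs have treewidth at most two, and a $k\times m$ lattice has treewidth at most $k$.

For a directed acyclic graph (DAG) $D$ on $V$, let $G(D)$ be its undirected skeleton. Let $\pa_D(v)$ be the parent set of $v$, and $\fa_D(v)=\pa_D(v)\cup\{v\}$. The sets $\an_D(v)$ and $\de_D(v)$ of ancestors and descendants both include $v$. The \emph{height} of $D$ is $\max_v|\an_D(v)|$. The DAG is \emph{perfect} if every parent set is complete in $G(D)$. Decomposable graphs are exactly the skeletons of perfect DAGs, and a perfect DAG defines the same Gaussian model as its skeleton \citep{lauritzen1996}.

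Let $H$ be a graph and $\prec$ a linear order on $V$. Let $K_v$ be the connected component of $v$ in the subgraph of $H$ induced by $v$ and the vertices that follow it. The \emph{elimination DAG} $D(H,\prec)$ is defined by
\[
\pa(v)=\{u\notin K_v:\ u\text{ has an $H$-neighbor in }K_v\}.
\]
Every parent of $v$ precedes $v$. The skeleton of this DAG is the triangulation produced by eliminating the vertices of $H$ from last to first \citep{rose1976}.

\subsection{Hierarchical $G$-Wishart prior}

Fix an integer $k\ge1$, which serves as an upper bound on the treewidth, and set
\[
\kappa=k+1,\qquad h=8\kappa L^2,\qquad \lambda=32\kappa L,\qquad \tau=100hL .
\]
Let $\calD$ be the set of perfect DAGs on $V$ of height at most $h$. Define
\[
\Phi(D)=\sum_{v\in V}\log_2|\de_D(v)|,\qquad U(D)=|D|+\lambda\Phi(D),
\]
and take the prior
\begin{equation}\label{prior}
\pi(D)\ \propto\ \exp\{-\tau U(D)\}\,I(D\in\calD).
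\end{equation}
This induces a prior on the decomposable graph $G=G(D)$. The ancestor relation of a perfect DAG is that of a rooted forest, its elimination forest. By the hook length formula for forests, $D$ has $p!\,2^{-\Phi(D)}$ topological orders. Hence \eqref{prior} is an ordinary edge penalty multiplied by a power of the number of topological orders. It favors the shallow, balanced structures produced by nested dissection \citep{george1973}.

Given $G$, we draw $\Omega$ from the $G$-Wishart distribution $W_G(\nu,A)$ with $\nu>2$. Its density is proportional to $\det(\Omega)^{(\nu-2)/2}\exp\{-\tr(\Omega A)/2\}$ on the positive definite matrices that vanish at the non-edges of $G$. As in \citet{carvalho2009}, \citet{niu2021} and \citet{lee2020}, we use the $g$-prior $A=g\bfX^T\bfX$. It is almost surely proper when every clique has at most $n$ vertices.

\subsection{Posterior}

Given $G$, the posterior of $\Omega$ is $W_G(n+\nu,(1+g)\bfX^T\bfX)$. For a complete set $C$ of size $c$, the columns of $\bfX$ in $C$ have marginal likelihood
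\[
f_C=\pi^{-nc/2}\,\frac{g^{c(\nu+c-1)/2}}{(1+g)^{c(\nu+n+c-1)/2}}\,\det(n\widehat\Sigma_C)^{-n/2}\prod_{i=0}^{c-1}\frac{\Gamma\{(\nu+n+i)/2\}}{\Gamma\{(\nu+i)/2\}} .
\]
The factorization over cliques and separators gives $f(\bfX\mid G(D))=\prod_vf_{\fa_D(v)}/f_{\pa_D(v)}$. Let $R(v\mid S)$ be the residual sum of squares when column $v$ is regressed on the columns in $S$. Up to a factor that does not depend on $D$,
\begin{equation}\label{marg}
f(\bfX\mid G(D))\propto\prod_{v}a(|\pa_D(v)|)\,R(v\mid\pa_D(v))^{-n/2},\qquad
a(s)=\Big(\frac g{1+g}\Big)^{s}\frac{\Gamma\{(\nu+n+s)/2\}}{\Gamma\{(\nu+s)/2\}} .
\end{equation}
Thus $\pi(D\mid\bfX)$ is, up to normalization, an explicit product over the vertices.

The function $\psi(x)=\Gamma\{(x+1)/2\}/\Gamma(x/2)$ is increasing and satisfies $\psi(x)\psi(x+1)=x/2$. So $(x-1)/2\le\psi(x)^2\le x/2$ for $x>1$, which gives
\begin{equation}\label{occam}
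\frac g{1+g}\le\frac{a(s+1)}{a(s)}\le\frac g{1+g}\sqrt{n+2}.
\end{equation}

\section{Main results}\label{sec:main}

Let the data follow \eqref{model} with a positive definite $\Omega_0=\Sigma_0^{-1}$, and write $\bbP_0$ and $\bbE_0$ for the corresponding probability and expectation. Let $G_0=(V,E_0)$ be the graph of $\Omega_0$. Put
\[
\rho_{ij}=-\frac{\Omega_{0,ij}}{(\Omega_{0,ii}\Omega_{0,jj})^{1/2}},\qquad
\theta_0=\min_{ij\in E_0}|\rho_{ij}|,\qquad
\theta_n^2=\frac{10^5\kappa h^3L}{n}\asymp\frac{k^4L^7}{n},
\]
with $\theta_0=1$ if $E_0$ is empty. We use the following conditions.

\medskip\noindent
{\bf (A1)} The treewidth of $G_0$ is at most $k$, and $\theta_n\le1$.\\
{\bf (A2)} $\theta_0\ge\theta_n$.\\
{\bf (P1)} The prior is \eqref{prior} together with the $g$-prior, where $\nu=3$ and $g=1/n$.
\medskip

Condition (A1) replaces both decomposability and the bound on $|G_0|$ in \citet{lee2020}. Condition (A2) is a beta-min condition. It involves only the partial correlations given all other variables, whereas theirs involves all conditioning sets up to a certain size. Adjacent variables may therefore be marginally independent here. Our bounds hold for finite samples, so $k$, $p$ and $\Omega_0$ may depend on $n$ in any way.

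\subsection{Graph selection properties of posteriors}

Let $\calE$ be the set of elimination DAGs of $G_0$ of height at most $h$. For $D\in\calE$, the graph $G(D)$ is a sparse triangulation of $G_0$. Its cliques have at most $h$ vertices, and a vertex of degree $d_i$ in $G_0$ has degree less than $(d_i+1)h$ in $G(D)$; see Lemma \ref{lem:elim}. For any $D\in\calD$, let $M(D)$ be the set of edges of $G_0$ that are missing from $G(D)$.

\begin{theorem}[Triangulation consistency]\label{thm:main}
Under (A1), (A2) and (P1),
\[
\bbE_0\,\pi(D\notin\calE\mid\bfX)\le5e^{-hL}.
\]
Without (A2), the same bound holds for $\bbE_0\,\pi(D\in\calB\mid\bfX)$, where
\[
\calB=\Big\{D\in\calD\setminus\calE:\ \sum_{ij\in M(D)}\rho_{ij}^2\ge\theta_n^2\,|M(D)|\Big\}.
\]
\end{theorem}

The second statement says that, whatever the signal strength, the edges omitted by a posterior draw have root mean square partial correlation below $\theta_n$. The data-dependent scale matrix is not essential. We show in the Appendix that Theorem \ref{thm:main} also holds for the prior $W_G(3,I_p)$, provided that the eigenvalues of $\Omega_0$ lie in $[(n\vee p)^{-1},hL]$.

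The triangulations in $\calE$ need not be minimal. The next theorem shows what happens under the usual priors, which aim at minimal ones. Let $G_1$ be the path $1-2-\cdots-p$. For an integer $t$, let
\begin{equation}\label{example}
G_0=G_1\cup\big\{\{1,t+2\}\big\},\qquad \Omega_0=I_p-\tfrac16\,\mathrm{Adj}(G_0),
\end{equation}
where $\mathrm{Adj}$ is the adjacency matrix. This graph has one cycle, treewidth two and degree at most three. All its nonzero partial correlations equal $1/6$, and the eigenvalues of $\Omega_0$ lie in $[1/2,3/2]$.

\begin{theorem}[Inconsistency of standard graph priors]\label{thm:fail}
Let $n\ge12$ and $2\le t\le p/3$, and let the truth be \eqref{example}. Use the $g$-prior with any $\nu>2$ and $g>0$, and a prior $\pi(G)$ on decomposable graphs whose cliques have at most $n$ vertices.
\begin{enumerate}
\item[(i)] Suppose that $\pi(G)$ depends only on the number of complete sets of each size in $G$, and that $\pi(G_1\mid\mathbf x)\ge1/2$ for at least one data set $\mathbf x$. Then
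\[
\bbE_0\,\pi(G\text{ is a minimal triangulation of }G_0\mid\bfX)\le(9/8)^{n/2}(192\,t/p)^{t/4}.
\]
\item[(ii)] Suppose instead that $\pi$ charges only graphs whose cliques have at most $n/4$ vertices, and that $\pi(G)\le\pi(G_1)\,(p^5g\sqrt{n+2})^{-(|G|-|G_1|)}$ for all $G\supseteq G_1$. Then
\[
\bbE_0\,\pi(G\supseteq G_0\mid\bfX)\le2\,(9/8)^{n/2}p^{-t/4}.
\]
\end{enumerate}
\end{theorem}

For $t=n$ and $p\ge500n$, the bound in (i) is $(243n/p)^{n/4}\le2^{-n/4}$. The path is its own unique minimal triangulation. So a prior of this type fails either for the path or for \eqref{example}, however its hyperparameters are tuned. This covers uniform, Bernoulli and beta-binomial priors, and the priors of \citet{niu2021} and \citet{lee2020} with any cap on the number of edges.

Part (ii) applies, for example, to the prior of \citet{lee2020} with $g\le(n\vee p)^{-6}$, with cliques of at most $n/4$ vertices and with any cap of at most $p(p-1)/4$ edges. If $t\log p\ge n$, the bound is at most $2e^{-n/6}$. Outside an event of that expected posterior probability, $\|\Omega-\Omega_0\|_{\max}\ge1/6$. The example lies outside the assumptions of those two papers and does not contradict their theorems.

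\subsection{Posterior convergence rate for precision matrices}

Let $d\ge1$ be an upper bound on the degrees of $G_0$; it is not used by the prior. With $\Lambda=\diag(\Omega_0)$, put
\[
\Delta=\Lambda^{-1/2}(\Omega-\Omega_0)\Lambda^{-1/2},\qquad \gamma_n=150\,h\sqrt{dL/n}.
\]
Each norm of $\Omega-\Omega_0$ considered below is at most $\max_i\Omega_{0,ii}$ times the same norm of $\Delta$.

\begin{theorem}[Posterior convergence rate]\label{thm:rate}
Assume (A1), (A2), (P1) and $\gamma_n\le1$. With expected posterior probability at least $1-9e^{-hL}$, we have $\|\Delta\|_{\max}\le3\gamma_n$ and
\[
\|\Delta\|\le3\kappa\gamma_n\asymp k^2L^{5/2}\sqrt{\frac dn},\qquad
\|\Delta\|_1\le5\kappa\sqrt{dh}\,\gamma_n\asymp k^{5/2}L^{7/2}\frac d{\sqrt n}.
\]
\end{theorem}

The $\ell_1$-norm rate of \citet{lee2020} is of order $d^2\sqrt{L/n}$, for a decomposable graph with few edges and bounded eigenvalues. Where both results apply, ours is the smaller when $d\gg k^{5/2}L^3$.

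The orders $\sqrt{d/n}$ and $d/\sqrt n$ cannot be improved when $d<p$ and $d\theta_n^2\le1/16$. To see this, take a star with unit diagonal and $\Omega_{0,1j}\in\{\theta_n,\theta_n+n^{-1/2}\}$ for $2\le j\le d+1$. These $2^d$ matrices satisfy (A1) and (A2) and have eigenvalues in $[1/2,3/2]$. If two of them differ in one edge, the Kullback--Leibler divergence between the laws of the sample is bounded by a constant. Assouad's lemma \citep{tsybakov2009} then gives a minimax risk of order at least $d/\sqrt n$ for the sum of the absolute errors in these $d$ entries. That sum is at most the $\ell_1$-norm error, and at most $\sqrt d$ times the spectral norm error.

Finally, the superfluous edges can be identified and removed. Let $J(D)$ be one plus the largest number of children of a vertex of $D$. For a posterior draw $(D,\Omega)$, define
\[
\gamma(D)=100\sqrt{J(D)hL/n},\qquad
\widehat G(D,\Omega)=\big\{ij:\ i\ne j,\ |\Omega_{ij}|>4\gamma(D)(\Omega_{ii}\Omega_{jj})^{1/2}\big\}.
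\]
The threshold uses neither $d$ nor $\theta_0$.

\begin{theorem}[Exact graph recovery]\label{thm:recover}
Assume (A1), (A2), (P1) and $\theta_0\ge12\gamma_n$. Then
\[
\bbE_0\,\pi\big(\widehat G(D,\Omega)\ne G_0\mid\bfX\big)\le9e^{-hL}.
\]
\end{theorem}

Thus $n\ge C\theta_0^{-2}(k^4L^7+dk^2L^5)$ observations suffice for every graph of treewidth at most $k$, where $C$ is a universal constant.

\section{Discussion}\label{sec:disc}

In high dimensions, the cost of restricting a prior to decomposable graphs depends on the prior. Under the usual priors, a single cycle can defeat the posterior. Under \eqref{prior}, the posterior learns every graph of small treewidth whose edges are strong enough. This removes the assumption that the truth is decomposable. It does not treat priors that charge non-decomposable graphs, which would be needed to contain sparse graphs of large treewidth such as expanders.

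The constants and the powers of $k$ and $L$ have not been optimized, and the stated values of $h$, $\lambda$ and $\tau$ are not meant as practical defaults. We do not know whether (A2) can be dropped from Theorem \ref{thm:rate}, or whether a prior outside the class in Theorem \ref{thm:fail} can concentrate on minimal triangulations when $p\gg n$. Posterior ratios are explicit, but we prove nothing about the mixing time of a sampler. The proof of Lemma \ref{lem:repair} suggests that samplers should include moves that bring a vertex to the root of the elimination forest.

\appendix
\section{Proofs of main theorems}

\subsection{Elimination DAGs and their repair}

A graph $H$ of treewidth at most $k$ lies in the skeleton of a perfect DAG in which each vertex has at most $k$ parents. Hence $H$ is $\kappa$-colorable, and its edges can be oriented with all out-degrees at most $k$. We also use the standard separator property \citep{robertson1986}: for every $W\subseteq V$, one can delete at most $\kappa$ vertices from $H$ so that each remaining component contains at most $|W|/2$ vertices of $W$. At most three of these components contain more than $|W|/4$ vertices of $W$. Applying the property again to the part of $W$ in each of them gives a set $Z$ such that
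\begin{equation}\label{sep}
|Z|\le4\kappa\quad\text{and each component of $H-Z$ contains at most $|W|/4$ vertices of $W$.}
\end{equation}

The facts in the first lemma are classical; see \citet{rose1976} and \citet{liu1990}.

\begin{lemma}\label{lem:elim}
Let $D=D(H,\prec)$.
\begin{enumerate}
\item[(a)] $D$ is perfect, $G(D)\supseteq H$, and $\de_D(v)=K_v$ for all $v$.
\item[(b)] If $\widetilde D$ is a perfect DAG with topological order $\prec$ and $G(\widetilde D)\supseteq H$, then $D\subseteq\widetilde D$.
\item[(c)] If $D$ has height at most $h$, then a vertex $u$ has at most $h\deg_H(u)$ children.
\end{enumerate}
\end{lemma}

\begin{proof}
By definition, $u\in\pa_D(v)$ if and only if $u\prec v$ and $H$ has a path from $u$ to $v$ whose inner vertices all follow $v$. In particular, $G(D)\supseteq H$.

If $u\in\pa_D(v)$, then $K_v\cup\{u\}$ is connected and its first vertex is $u$, so $K_v\subset K_u$. Hence every parent of $v$ that precedes $u$ is a parent of $u$, and $D$ is perfect. The same inclusion gives $\de_D(u)\subseteq K_u$. Conversely, each component of $K_u\setminus\{u\}$ equals $K_v$ for its first vertex $v$, and this $v$ is a child of $u$. Induction on $|K_u|$ gives $K_u\subseteq\de_D(u)$, proving (a).

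For (b), let $u\in\pa_D(v)$. Take a shortest path from $u$ to $v$ in $G(\widetilde D)$ among those whose inner vertices all follow $v$. Suppose it has an inner vertex, and consider the last one under $\prec$. Its two neighbors on the path are its parents in $\widetilde D$, so they are adjacent and the path can be shortened. Therefore the path is a single edge.

For (c), a child $v$ of $u$ has an $H$-neighbor $y$ of $u$ in $K_v$, and then $v\in\an_D(y)$.
\end{proof}

Let $\delta(D,D')$ be the number of vertices $v$ with $\pa_D(v)\ne\pa_{D'}(v)$. The next lemma is the key step. It says that missing edges can be restored at a small cost per edge, apart from rearrangements that are paid for by a gain in prior mass.

\begin{lemma}[Repair]\label{lem:repair}
Let $G_0$ have treewidth at most $k$. For every $D\in\calD$ there is $D'\in\calE$ with
\[
\delta(D,D')+U(D')-U(D)\le8h\,|M(D)| .
\]
\end{lemma}

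\begin{proof}
Put $m=|M(D)|$. Let $\prec$ be a topological order of $D$, let $H=G(D)\cap G_0$, and let $D_1=D(H,\prec)$. By Lemma \ref{lem:elim}(b), $D_1\subseteq D$. So $D_1$ has height at most $h$, and
\begin{equation}\label{prune}
\Phi(D_1)\le\Phi(D),\qquad\delta(D,D_1)\le|D|-|D_1|.
\end{equation}
We now modify the pair $(H,\prec)$, always keeping $H\subseteq G_0$, and follow its elimination DAG. There are two elementary steps.

\emph{Promotion of $x$.} Move $x$ to the front of the order. For $v\ne x$, the new $K_v$ is the component of $v$ in $K_v\setminus\{x\}$. If $x\notin K_v$, the parent set of $v$ is unchanged. If $x\in K_v$, the only parent that $v$ can gain is $x$. The new parent set of $x$ is empty. Hence only the former ancestors of $x$ change their parent sets.

\emph{Insertion of an edge $xy$, where $x$ is first in the order.} For $v\ne x$, the set $K_v$ is unchanged. The parent set of $v$ can change only if $y\in K_v$, and then it gains $x$ and nothing else. The parent set of $x$ stays empty.

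In both steps, $K_v$ does not grow for $v\ne x$. So no vertex gains an ancestor other than $x$, and only the term for $x$ in $\Phi$ can increase. Define the \emph{work} of a step as the number of parent sets that it changes. A step increases the number of edges of the DAG by at most its work.

\emph{Balancing rounds.} Suppose that the current height is $t>h$, and choose $u$ with $t$ ancestors. The sets $K_v$, $v\in\an(u)$, all contain $u$, and so they are nested. Their sizes fall in at most $L$ intervals of the form $[2^i,2^{i+1})$. Let $I$ be a set of at least $t/L$ ancestors whose sizes fall in the same interval, and let $W$ be the largest $K_v$ with $v\in I$. Then $K_v\subseteq W$ and $|K_v|>|W|/2$ for all $v\in I$.

Take $Z$ from \eqref{sep} for the current $H$, and promote its vertices one at a time. For $v\notin Z$, the new $K_v$ is a connected subset of the old $K_v\setminus Z$. For $v\in I\setminus Z$, it therefore has at most $|W|/4$ vertices, which is less than half its former size. Each vertex of $Z$ increases its term in $\Phi$ by at most $\log_2p$. The round thus decreases $\Phi$ by at least
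\[
\frac tL-4\kappa-4\kappa\log_2p\ \ge\ \frac tL-4\kappa L\ \ge\ \frac t{2L},
\]
because $t>8\kappa L^2$. The height stays at most $t+4\kappa$ during the round, so the work is at most $4\kappa(t+4\kappa)\le8\kappa t$. Hence the work of a round is at most $16\kappa L$ times the decrease in $\Phi$. Since $\Phi\ge0$ and each round decreases it by at least one, finitely many rounds bring the height down to at most $h$.

\emph{Construction of $D'$.} Process the edges $xy\in M(D)$ in turn. For each one, promote $x$, insert $xy$, and run balancing rounds until the height is at most $h$. The promotion and insertion start from height at most $h$. Together they have work at most $2h$ and increase $\Phi$ by at most $L$. At the end $H=G_0$, so the resulting DAG $D'$ lies in $\calE$.

By \eqref{prune}, the total decrease in $\Phi$ over all rounds is at most $\Phi(D)-\Phi(D')+mL$. The total work $w$ therefore satisfies
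\[
w\le2hm+16\kappa L\{\Phi(D)-\Phi(D')+mL\}=4hm+\frac\lambda2\{\Phi(D)-\Phi(D')\}.
\]
Also $\delta(D,D')\le|D|-|D_1|+w$ and $|D'|\le|D_1|+w$. Adding these two inequalities gives
\[
\delta(D,D')+|D'|-|D|\le2w\le8hm+\lambda\{\Phi(D)-\Phi(D')\}.\qedhere
\]
\end{proof}

\subsection{The cost of missing edges}

If $A\succeq0$ and the graph of $A$ is $c$-colorable, then
\begin{equation}\label{color}
A\preceq c\diag(A).
\end{equation}
Indeed, split a vector $x$ into its restrictions $x_1,\ldots,x_c$ to the color classes. Then $x^TAx\le c\sum_jx_j^TAx_j=c\,x^T\diag(A)x$. In particular, if $\Omega_0$ has unit diagonal and $G_0$ has treewidth at most $k$, then
\begin{equation}\label{rows}
\Omega_0\preceq\kappa I_p,\qquad\sum_{j\ne i}\rho_{ij}^2\le(\Omega_0^2)_{ii}\le\kappa .
\end{equation}
Let $q_0$ be the density of $N_p(0,\Sigma_0)$, and let $B(q)=-\log\int\sqrt{qq_0}$ for a density $q$.

\begin{lemma}\label{lem:signal}
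Let $G_0$ have treewidth at most $k$, and let $D\in\calD$. If $q$ is the density of $N_p(0,\Omega^{-1})$ and $\Omega$ vanishes at the non-edges of $G(D)$, then
\[
\sum_{ij\in M(D)}\rho_{ij}^2\le216\,\kappa h\,B(q).
\]
\end{lemma}

\begin{proof}
Rescale the variables so that $\Omega_0$ has unit diagonal. Let $\sum_l\mu_lu_lu_l^T$ be the spectral decomposition of $\Omega_0^{-1/2}\Omega\,\Omega_0^{-1/2}$. Put $b=\sum_{\mu_l\le2}(\mu_l-1)^2$ and $r=\#\{l:\mu_l>2\}$. Then
\begin{equation}\label{bhat}
B(q)=\frac14\sum_l\log\frac{(1+\mu_l)^2}{4\mu_l}\ge\frac14\sum_l\Big(\frac{\mu_l-1}{\mu_l+1}\Big)^2\ge\frac{b+r}{36}.
\end{equation}
Write $\Omega=\Omega_0+N+F$, where $N$ and $F$ are the sums of $(\mu_l-1)\Omega_0^{1/2}u_lu_l^T\Omega_0^{1/2}$ over $\mu_l\le2$ and over $\mu_l>2$, respectively. Then $N\preceq\Omega_0$, and $\|N\|_F^2\le\kappa^2b$ by \eqref{rows}.

Every vertex of $D$ has fewer than $h$ parents, so $G(D)$ is $h$-colorable. Hence $0\preceq F\preceq\Omega\preceq h\diag(\Omega)$ by \eqref{color}. As $F$ has rank $r$, it follows that $\sum_iF_{ii}/\Omega_{ii}\le hr$. Put $x_i=\min(1,F_{ii})$. Since $\Omega_{ii}\le2+F_{ii}$, we have $x_i\le3F_{ii}/\Omega_{ii}$, and so $\sum_ix_i\le3hr$.

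Let $Q=\{i:F_{ii}>1\}$. By \eqref{rows}, the edges that meet $Q$ contribute at most $\kappa\sum_{i\in Q}x_i$ to the sum of the $\rho_{ij}^2$. Orient $G_0$ with out-degrees at most $k$, and let $i\to j$ be an edge of $M(D)$ that does not meet $Q$. Since $\Omega_{ij}=0$, we have $|\rho_{ij}|\le|N_{ij}|+\sqrt{x_ix_j}$. Multiply by $2|\rho_{ij}|$ and use $2|\rho_{ij}N_{ij}|\le\rho_{ij}^2+N_{ij}^2$ to get
\[
\rho_{ij}^2\le N_{ij}^2+2|\rho_{ij}|\sqrt{x_ix_j}\le N_{ij}^2+x_i+\rho_{ij}^2x_j .
\]
By \eqref{rows}, these edges contribute at most $\kappa^2b+(k+\kappa)\sum_{i\notin Q}x_i$. The total is at most $\kappa^2b+6\kappa hr\le6\kappa h(b+r)$, and \eqref{bhat} finishes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Under (A2) we have $\calB=\calD\setminus\calE$, so it is enough to prove the second statement. Put $\epsilon=9\sqrt{hL/n}$. Since $\theta_n\le1$, we have $\epsilon\le1/10$.

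\emph{Step 1: local estimation error.} The singular values of an $n'\times c$ standard Gaussian matrix with $c\le n'$ lie within $\sqrt c+z$ of $\sqrt{n'}$, except with probability at most $2e^{-z^2/2}$ \citep{davidson2001}. Take $z=2\sqrt{hL}$. For such a matrix $Y$ with $n'\ge n$ and $c\le h$, we obtain
\begin{equation}\label{wishart}
\Pr\big(\|Y^TY/n'-I_c\|>\epsilon\big)\le2e^{-2hL}.
\end{equation}
There are at most $p^h\le e^{hL}$ nonempty sets of size at most $h$. So the event
\[
\calA_1=\big\{(1-\epsilon)\Sigma_{0,C}\preceq\widehat\Sigma_C\preceq(1+\epsilon)\Sigma_{0,C}\ \text{ for all }|C|\le h\big\}
\]
has $\bbP_0(\calA_1^c)\le2e^{-hL}$.

For $|S|<h$ and $v\notin S$, let $\ell_0(v\mid S)$ be the true conditional log-likelihood of column $v$ given the columns in $S$. Let $\hat\ell(v\mid S)=-(n/2)\log\{2\pi eR(v\mid S)/n\}$ be its maximized version. Let $\sigma^2$ be the true residual variance, let $\xi\in\mathbb R^n$ be the vector of true residuals divided by $\sigma$, and put $y=R(v\mid S)/(n\sigma^2)$. Then
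\[
\hat\ell(v\mid S)-\ell_0(v\mid S)=\frac n2\Big\{\Big(\frac{\|\xi\|^2}n-y\Big)+(y-1-\log y)\Big\}.
\]
On $\calA_1$, the sample second moment matrix of $\xi$ and the whitened columns in $S$ is within $\epsilon$ of the identity in spectral norm, and $y$ is a Schur complement of this matrix. Hence $|y-1|\le\epsilon$ and $0\le\|\xi\|^2/n-y\le\epsilon^2/(1-\epsilon)$. Also $0\le y-1-\log y\le\epsilon^2/\{2(1-\epsilon)^2\}$. Therefore
\begin{equation}\label{sandwich}
0\le\hat\ell(v\mid S)-\ell_0(v\mid S)\le n\epsilon^2=81hL\qquad\text{on }\calA_1 .
\end{equation}

\emph{Step 2: likelihood ratios.} For $D\in\calD$, let $q_D(x)=\prod_vq_0(x_v\mid x_{\pa_D(v)})$. This is a centered Gaussian density. Each $\fa_D(v)$ is complete, so its precision matrix vanishes at the non-edges of $G(D)$. If $D'\in\calE$, then $\pa_{D'}(v)$ separates $v$ in $G_0$ from its other predecessors. The global Markov property gives $q_{D'}=q_0$. Hence, for $D\in\calD$ and $D'\in\calE$,
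\begin{equation}\label{local}
\frac{q_D(x)}{q_0(x)}=\prod_{v:\ \pa_D(v)\ne\pa_{D'}(v)}\frac{q_0(x_v\mid x_{\pa_D(v)})}{q_0(x_v\mid x_{\pa_{D'}(v)})}.
\end{equation}
For $j\ge1$, let $\mathcal Q_j$ be the set of densities $q_D$ with $D\in\calD$ and $\delta(D,D')=j$ for some $D'\in\calE$. By \eqref{local}, such a density is determined by $j$ triples $(v,S,S')$ with $|S|,|S'|<h$. So $|\mathcal Q_j|\le p^{2hj}\le e^{2hLj}$, however large $\calE$ is.

Let $\calA_2$ be the event that
\[
\sum_{i=1}^n\log\frac{q(X_i)}{q_0(X_i)}\le-2nB(q)+6hLj\qquad\text{for all }j\ge1\text{ and }q\in\mathcal Q_j .
\]
The square root of the likelihood ratio has expectation $e^{-nB(q)}$. By Markov's inequality, each of these bounds fails with probability at most $e^{-3hLj}$. Thus $\bbP_0(\calA_2^c)\le\sum_{j\ge1}e^{-hLj}\le2e^{-hL}$.

\emph{Step 3: comparison with the repaired DAG.} Work on $\calA_1\cap\calA_2$. For each $D\in\calB$, fix one $D'\in\calE$ from Lemma \ref{lem:repair}. Put $j=\delta(D,D')\ge1$ and $m=|M(D)|$. With $g=1/n$, \eqref{occam} gives $|\log a(s)-\log a(s')|\le hL$ for $s,s'<h$. Only $j$ factors of \eqref{marg} differ between $D$ and $D'$. So \eqref{sandwich}, \eqref{local} and $\calA_2$ give
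\begin{equation}\label{bf}
\log\frac{f(\bfX\mid G(D))}{f(\bfX\mid G(D'))}\le(1+81+6)hLj-2nB(q_D)=88hLj-2nB(q_D).
\end{equation}
Lemma \ref{lem:repair} gives
\[
\log\frac{\pi(D)}{\pi(D')}=\tau\{U(D')-U(D)\}\le-100hLj+800h^2Lm .
\]
By Lemma \ref{lem:signal} and the definition of $\calB$,
\[
2nB(q_D)\ge\frac{n\theta_n^2m}{108\,\kappa h}\ge800h^2Lm .
\]
Combining the last three displays,
\[
\pi(D\mid\bfX)\le e^{-12hLj}\,\pi(D'\mid\bfX).
\]
For fixed $D'$, at most $p^{hj}\le e^{hLj}$ members $D$ of $\calD$ have $\delta(D,D')=j$. Therefore
\[
\pi(\calB\mid\bfX)\le\sum_{D'\in\calE}\pi(D'\mid\bfX)\sum_{j\ge1}e^{-11hLj}\le e^{-hL}.
\]
Adding the probabilities of $\calA_1^c$ and $\calA_2^c$ proves the theorem. \qed

\medskip
\emph{The prior $W_G(3,I_p)$.} Suppose that the eigenvalues of $\Omega_0$ lie in $[(n\vee p)^{-1},hL]$. Consider a vertex $v$ with parent set $S$ of size $s<h$, and put $C=S\cup\{v\}$. Let $\widetilde R$ be the minimum of $z^T(I+n\widehat\Sigma_C)z$ over vectors $z$ with $z_v=1$. Replacing the $g$-prior by $W_G(3,I_p)$ adds to the logarithm of the factor for $v$ in \eqref{marg} a constant plus
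\[
s\log(n+1)-\frac12\log\det(I+n\widehat\Sigma_S)-\frac{3+s}2\log\widetilde R-\frac n2\log\frac{\widetilde R}{R(v\mid S)} .
\]
On $\calA_1$, the diagonal entries of $I+n\widehat\Sigma$ are at most $e^{2L}$. So $1\le\widetilde R\le e^{2L}$ and, by Hadamard's inequality, $1\le\det(I+n\widehat\Sigma_S)\le e^{2sL}$. Moreover $I\preceq2hL\,\widehat\Sigma_C$, so $1\le\widetilde R/R(v\mid S)\le1+2hL/n$. The display therefore lies in $[-4hL,hL]$. Hence \eqref{bf} holds with $93$ in place of $88$, and the proof goes through with $12$ and $11$ replaced by $7$ and $6$.

\subsection{Proof of Theorem \ref{thm:fail}}

Let $\Omega_1=I_p-\mathrm{Adj}(G_1)/6$, with density $q_1$ and expectation $\bbE_1$. If $\pi(G_1)=0$, then the hypothesis of (i) fails and (ii) is trivial. So assume $\pi(G_1)>0$.

\emph{Change of measure.} The matrix $\Omega_1^{-1/2}(\Omega_0-\Omega_1)\Omega_1^{-1/2}$ has two nonzero eigenvalues $x_1,x_2$, both in $[-1/4,1/4]$. Hence
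\[
\int\frac{q_0^2}{q_1}=\prod_{l=1}^2\Big(1+\frac{x_l^2}{1+2x_l}\Big)^{1/2}\le\frac98 .
\]
For a set $\mathcal G$ of graphs, let $O=\pi(\mathcal G\mid\bfX)/\pi(G_1\mid\bfX)$. Then $\pi(\mathcal G\mid\bfX)^2\le\min(1,O)^2\le O^{1/2}$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{change}
\bbE_0\,\pi(\mathcal G\mid\bfX)\le(9/8)^{n/2}\,(\bbE_1O^{1/2})^{1/2}.
\end{equation}

\emph{Bayes factors against the path.} Let $G\supseteq G_1$ be decomposable, with $j$ additional edges and with cliques of at most $n/4$ vertices. These edges can be added one at a time so that all intermediate graphs are decomposable \citep[Chapter 2]{lauritzen1996}. At step $l$, the common neighbors of the two endpoints form a complete set $S_l$, which separates the endpoints before the edge is added. Let $s_l=|S_l|$, and let $1-Y_l$ be the squared sample partial correlation of the endpoints given $S_l$. The factorization over cliques and separators gives
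\[
\frac{f(\bfX\mid G)}{f(\bfX\mid G_1)}=\alpha(G)T(G),\qquad
\alpha(G)=\prod_{l=1}^j\frac{a(s_l+1)}{a(s_l)},\qquad T(G)=\prod_{l=1}^jY_l^{-n/2}\ge1 .
\]
Under every distribution in the model before step $l$, the variable $Y_l$ has the $\mathrm{Beta}\{(n-s_l-1)/2,1/2\}$ law. The variables $Y_1,\ldots,Y_{l-1}$ are functions of the complete sufficient statistic of that model. By Basu's theorem, the $Y_l$ are independent under $q_1$. Since $s_l+2\le n/4$,
\[
\bbE_1Y_l^{-n/4}=\frac{\psi(n-s_l-1)}{\psi(n/2-s_l-1)}\le\Big(\frac{n-s_l-1}{n/2-s_l-2}\Big)^{1/2}\le2 .
\]
By subadditivity of the square root, any set $\mathcal G$ of such graphs satisfies
\begin{equation}\label{half}
\bbE_1O^{1/2}\le\sum_{G\in\mathcal G}\Big\{\frac{\pi(G)\alpha(G)}{\pi(G_1)}\Big\}^{1/2}2^{|G|-|G_1|}.
\end{equation}

Splitting the cycle repeatedly along chords shows that every triangulation of $G_0$ contains a triangulation of the polygon $1,\ldots,t+2$ by $t-1$ noncrossing chords. Adding such chords to $G_0$ already gives a decomposable graph. So every triangulation of $G_0$ has at least $|G_1|+t$ edges. The minimal ones have exactly $|G_1|+t$ edges, $t$ triangles and no complete set of size four. Their number is a Catalan number, at most $4^t$.

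\emph{Part (i).} Add to $G_1$ any $t$ of the $\lfloor(p-1)/2\rfloor\ge p/3$ edges $\{2i-1,2i+1\}$. This gives at least $\{p/(3t)\}^t$ decomposable graphs. Each has the same number of complete sets of every size as the minimal triangulations of $G_0$. In both families every $s_l$ equals one, because $G_1$ is connected and there is no complete set of size four. So $\pi(G)\alpha(G)/\pi(G_1)$ takes a common value $w$ on both families.

Since $T(G)\ge1$, each graph in the new family has posterior odds at least $w$ against $G_1$, for every data set. The hypothesis $\pi(G_1\mid\mathbf x)\ge1/2$ therefore forces $w\le(3t/p)^t$. Let $\mathcal G$ be the set of minimal triangulations of $G_0$. Their cliques have at most $3\le n/4$ vertices, so \eqref{half} gives $\bbE_1O^{1/2}\le8^tw^{1/2}\le(192t/p)^{t/2}$. Now apply \eqref{change}.

\emph{Part (ii).} By \eqref{occam} and the hypothesis, $\pi(G)\alpha(G)/\pi(G_1)\le p^{-5j}$ when $|G|=|G_1|+j$. At most $(p^2/2)^j$ supergraphs of $G_1$ have this size. Let $\mathcal G$ be the set of triangulations of $G_0$ in the support of $\pi$. Then \eqref{half} gives $\bbE_1O^{1/2}\le\sum_{j\ge t}p^{-j/2}\le2p^{-t/2}$. Apply \eqref{change} again. \qed

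\subsection{Proof of Theorem \ref{thm:rate}}

The posterior is equivariant under rescaling of the variables. So assume that $\Omega_0$ has unit diagonal, and $\Delta=\Omega-\Omega_0$. Fix data in $\calA_1$ and $D\in\calE$, and write $J=J(D)$ and $\gamma=\gamma(D)$. Lemma \ref{lem:elim}(c) gives $J\le1+dh\le2dh$. Hence
\[
11\epsilon\sqrt J\le\gamma\le\gamma_n\le1 .
\]

For a vertex $v$, let $C=\fa_D(v)$, $\Theta=\{(\Omega^{-1})_C\}^{-1}$ and $\Theta_0=(\Sigma_{0,C})^{-1}$. The set $C$ is complete. Given $D$, the posterior of $\Theta$ is therefore Wishart with $n'=n+|C|+2$ degrees of freedom and scale matrix $\{(n+1)\widehat\Sigma_C\}^{-1}$ \citep{dawid1993,roverato2002}. Note that $1\le n'/(n+1)\le1+\epsilon$. By \eqref{wishart}, outside an event of conditional posterior probability at most $2pe^{-2hL}\le2e^{-hL}$, we have for every $v$
\[
\frac{1-\epsilon}{1+\epsilon}\,\Theta_0\preceq\Theta\preceq\frac{(1+\epsilon)^2}{1-\epsilon}\,\Theta_0 .
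\]
Assume these inequalities. The cases excluded so far have total expected posterior probability at most $(2+5+2)e^{-hL}$. Since $\epsilon\le1/10$, the matrix $P=\Theta_0^{-1/2}\Theta\,\Theta_0^{-1/2}$ satisfies $\|P-I\|\le4\epsilon$.

Let $e_v$ be the coordinate vector of $v$. Put $b_v=\Theta e_v/\Theta_{vv}^{1/2}$ and $b_{0v}=\Theta_0e_v/\Theta_{0,vv}^{1/2}$, extended by zero outside $C$. These are the coefficient vectors of the standardized residual of $v$ given its parents. Both distributions factorize along $D$, so
\[
\Omega=\sum_vb_vb_v^T,\qquad\Omega_0=\sum_vb_{0v}b_{0v}^T .
\]
Put $\eta_v=b_v-b_{0v}$. The vector $z=\Theta_0^{1/2}e_v/\Theta_{0,vv}^{1/2}$ has unit length, and
\[
\|\Theta_0^{-1/2}\eta_v\|=\Big\|\frac{Pz}{(z^TPz)^{1/2}}-z\Big\|\le\frac{8\epsilon}{\sqrt{1-4\epsilon}}\le11\epsilon .
\]
Since $\Theta_0\preceq(\Omega_0)_C$, \eqref{rows} gives $|\eta_{v,i}|\le11\epsilon$ and $\|\eta_v\|\le11\epsilon\sqrt\kappa$. Each coordinate $i$ lies in at most $J$ of the sets $\fa_D(v)$. Therefore
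\[
\sum_v\eta_{v,i}^2\le\gamma^2,\qquad
\sum_v(\eta_v^Tx)^2\le\sum_v\|\eta_v\|^2\|x_{\fa_D(v)}\|^2\le\kappa\gamma^2\|x\|^2\quad(x\in\mathbb R^p).
\]
We also have $\sum_vb_{0v,i}^2=1$ and $\sum_v(b_{0v}^Tx)^2\le\kappa\|x\|^2$. Apply the Cauchy--Schwarz inequality to $\Delta=\sum_v(\eta_vb_{0v}^T+b_{0v}\eta_v^T+\eta_v\eta_v^T)$. This yields
\begin{equation}\label{entry}
\|\Delta\|_{\max}\le2\gamma+\gamma^2\le3\gamma,\qquad\|\Delta\|\le\kappa(2\gamma+\gamma^2)\le3\kappa\gamma .
\end{equation}
Finally, $\Delta$ vanishes at the non-edges of $G(D)$, so each column has at most $(d+1)h\le2dh$ nonzero entries. Hence $\|\Delta\|_1\le\sqrt{2dh}\,\|\Delta\|\le5\kappa\sqrt{dh}\,\gamma_n$. \qed

\subsection{Proof of Theorem \ref{thm:recover}}

Since $\gamma_n\le\theta_0/12\le1/12$, the previous proof applies. Work on the event where \eqref{entry} holds, with $\gamma=\gamma(D)\le\gamma_n$ and $\Omega_0$ scaled to unit diagonal. The diagonal entries of $\Omega$ then lie in $[3/4,5/4]$. If $ij\notin E_0$, the ratio $|\Omega_{ij}|/(\Omega_{ii}\Omega_{jj})^{1/2}$ is at most $3\gamma/(3/4)=4\gamma$. If $ij\in E_0$, it is at least $(12\gamma-3\gamma)/(5/4)>4\gamma$. Thus $\widehat G(D,\Omega)=G_0$. \qed

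\end{document}
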